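\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\core}{\mathfrak{c}}
\newcommand{\Sh}{\mathfrak{Sh}}
\newcommand{\FT}{\mathfrak{F}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\sslash}{/\!/}
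\newcommand{\regred}{/\!/_{\mathrm{reg}}\,}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Av}{Av}

\title{The Hamiltonian reduction of algebraic torus fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the wrapped Fukaya category commutes with singular Hamiltonian reduction for fibrations $\{u_jv_j=f_j\}$ over log Calabi--Yau affine varieties, and determine what remains true over a general affine base.
\end{abstract}

\maketitle

\section{Introduction}

We begin with two circle actions which have the same singularity, but behave differently on Fukaya categories.

\begin{example}\label{ex:pants}
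Let $U(1)$ act with weights $(1,-1)$ on $\cX=\C^2\setminus\{1+uv=0\}$. The zero level of the moment map has one singular point, and the quotient of its smooth part is a pair of pants. The mirror of $\cX$ is $\C^2\setminus\{1+xy=0\}$, and the mirror of the pair of pants is the fiber over $1$ of the function $1+xy$.
\end{example}

\begin{example}\label{ex:plane}
For the same action on $\C^2$, the corresponding quotient is $\C^*$. Its wrapped Fukaya category is nonzero, although that of $\C^2$ vanishes.
\end{example}

Teleman \cite{Tel} proposed that a Hamiltonian action of a torus $G$ makes the Fukaya category linear over the group ring of $L=\pi_1(G)$, and that reduction corresponds to passing to a fiber. Lekili and Segal \cite{LS}, who discuss both examples, conjectured an extension to singular levels. There the reduction is replaced by the quotient $\cX\regred G$ of the smooth part of the level set. McBreen, Shende and Zhou \cite{MSZ} generalized Example \ref{ex:pants} to multiplicative hypertoric varieties. They construct a Liouville structure on $\cX\regred G$ and match its Fukaya category with coherent sheaves on a fiber of the mirror, by computing both.

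In this article we relate $\Fuk(\cX)$ and $\Fuk(\cX\regred G)$ directly, without computing either. The spaces we treat are those of \cite[Conjecture A]{LS}, with trivial line bundles.

\begin{definition}
Let $Y$ be a smooth complex affine variety with a stable polarization. Let $f_1,\dots,f_r$ be regular functions such that, at each point, the differentials of those $f_j$ which vanish there are independent. Put
\[
D=\{f_1\cdots f_r=0\},\qquad X=\{u_jv_j=f_j,\ 1\le j\le r\}\subset\C^{2r}\times Y.
\]
The $j$th factor of $T=U(1)^r$ acts on $(u_j,v_j)$ with weights $(1,-1)$. An \emph{algebraic torus fibration} over $Y$ is a quotient $\cX=X/K_\C$, where $K\subset T$ is a subtorus, possibly trivial, acting freely on $X$. It has an action of $G=T/K$, and $\cX\regred G=Y\setminus D$.
\end{definition}

All affine varieties carry their Stein Liouville structures. We polarize $Y\setminus D$ by restriction. We polarize $X$ using $TX\oplus\C^r\cong TY\oplus\C^{2r}$ and the invariant planes $v_j=\bar u_j$, and $\cX$ by descent. We call $Y$ \emph{log Calabi--Yau} if its grading comes from a nowhere vanishing algebraic volume form with at worst simple poles along the boundary of a normal crossings compactification. Tori are examples.

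Let $k$ be a field or $\Z$. We write $\Fuk$ for the idempotent complete pretriangulated wrapped Fukaya category over $k$. As in \cite[\S6]{MSZ}, we construct the action of $G$ on $\Fuk(\cX)$ through microsheaves. There are then two candidates for the reduced category, the coinvariants and the invariants:
\[
\Fuk(\cX)_G=\Fuk(\cX)\otimes_{k[L]}k\ \subset\ \Fuk(\cX)^G .
\]
If $\Fuk(\cX)\simeq\Coh(\cY)$ with $\cY$ a smooth variety, the action determines a map $\pi:\cY\to\Spec k[L]$. The two categories are then $\Perf$ and $\Coh$ of the derived fiber $\pi^{-1}(1)$; compare \cite{Pre}. They differ already in Example \ref{ex:pants}, so the tensor product in \cite{MSZ} should be read as the category of invariants.

\begin{theorem}\label{thm:main}
Let $\cX$ be an algebraic torus fibration over a log Calabi--Yau variety. Then
\[
\Fuk(\cX\regred G)\simeq\Fuk(\cX)^G .
\]
In particular, for any smooth variety $\cY$ with $\Fuk(\cX)\simeq\Coh(\cY)$, we have
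\[
\Fuk(\cX\regred G)\simeq\Coh(\pi^{-1}(1)).
\]
\end{theorem}

Multiplicative hypertoric varieties are the case where $Y$ is a torus, each $f_j$ is a character minus a constant, and $K$ is the gauge torus. Their mirrors were found in \cite{GMW}, and carried over to the Stein structure in \cite{HS}. Theorem \ref{thm:main} thus goes beyond \cite[Theorem 1.4]{MSZ} in two ways. The unimodular toric arrangement is replaced by any normal crossings union of smooth principal divisors in any log Calabi--Yau base. And the Liouville structure on the reduction is the Stein one.

Some hypothesis on the base is unavoidable. Both $\C^2$ and $\C\times\C^*$ are fibrations over $\C$ with zero Fukaya category, and their reductions are $\C^*$ and $\C$. So no operation on the $G$-category $\Fuk(\cX)$ can produce $\Fuk(\cX\regred G)$ in general. The following holds over every base.

\begin{theorem}\label{thm:general}
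For any algebraic torus fibration there is a functor
\[
\Psi:\Fuk(Y\setminus D)\to\Fuk(\cX)^G
\]
with the following properties.
\begin{enumerate}
\item It restricts to an equivalence onto $\Fuk(\cX)_G$ from the thick subcategory generated by the cocores which stay away from $D$, for the handle decomposition of Section \ref{sec:skeleta}.
\item It is an equivalence if every morphism complex of $\Fuk(Y\setminus D)$ has cohomology bounded below. If $\Fuk(\cX)$ has this boundedness property, the condition is also necessary.
\end{enumerate}
\end{theorem}

The idea is to embed $X$ in $(\C^2)^r\times\C^n$, and to realize both Fukaya categories as categories of sheaves. They are then compared by a single integral transform, which does not depend on $Y$. We study this transform in Section \ref{sec:kernel}, and recall what we need about microsheaves in Section \ref{sec:micro}. Section \ref{sec:skeleta} constructs compatible skeleta for $X$ and $Y\setminus D$. Theorem \ref{thm:general} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:main} follows from an index estimate in Section \ref{sec:gradings}.

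\vspace{2mm}
Besides \cite{MSZ}, the closest result is due to Choa, Hu, Lau and Li \cite{CHLL}. They construct a Floer-theoretic reduction functor for free actions. For circle actions with nodal singularities, they identify equivariant Floer cohomology with wrapped Floer cohomology of the quotient, for invariant Lagrangians of disk type near the singularities. Hyperplane complements are computed in \cite{LLLM}.

We do not treat nontrivial line bundles, or the general circle actions of \cite[Conjecture B]{LS}. We do not compare $\Fuk(\cX)^G$ with the equivariant category of \cite{CHLL}. Nor do we compute the map $\pi$. In the hypertoric case it is identified with the multiplicative moment map in \cite[Theorem 1.5]{MSZ}, for the Liouville form of \cite{GMW}; we have not checked that the change of form in \cite{HS} is equivariant.

\section{Sheaves on the plane and on the circle}\label{sec:kernel}

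For a manifold $B$, let $\cT(B)$ be Tamarkin's category: sheaves of complexes of $k$-modules on $B\times\R_t$, modulo those microsupported in $\{\tau\le0\}$. An object $F$ has a microsupport $ss(F)$ in $J^1B=\{\tau>0\}/\R_{>0}$, which is empty only if $F=0$. The contact form is $dt+\xi\cdot dx$. We use the following standard facts \cite{KS,Tam,GS,GV,Gao}.
\begin{itemize}
\item[(a)] $\cT$ is a sheaf of presentable categories on $B$. The subcategory $\cT_\Lambda$ of objects microsupported in a closed set $\Lambda$ is closed under limits and colimits. Microsupports are involutive, and obey the usual rules for proper pushforward and submersive pullback.
\item[(b)] For a smooth function $S$, any object with microsupport in that of $k_{\{t\ge S(x)\}}$ is the tensor product of this sheaf with a local system on $B$.
\item[(c)] For a Euclidean space $E$, the kernel $k_{\{t\ge x\cdot y\}}$ defines an autoequivalence $\FT$ of $\cT(E\times B)$. It moves microsupports by $(x,\xi,t)\mapsto(\xi,-x,t+x\cdot\xi)$.
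\end{itemize}
If $T$ acts on $B$, we write $\cT(B)^T$ for the equivariant category. Its objects are microsupported in the zero level of the moment map.

Now let $E=\R^2=\C$, with $U(1)$ acting by rotation. Identify $T^*E$ with $\C^2$ by
\[
u=(x-i\xi)/\sqrt2,\qquad v=(\bar x-i\bar\xi)/\sqrt2 .
\]
The weights are $(1,-1)$. With $t'=t+\frac12x\cdot\xi$, the contact form is $dt'+\lambda$, where $\lambda=\frac12\operatorname{Im}(\bar u\,du+\bar v\,dv)$. The zero level $\{|u|=|v|\}$ is the union of the Lagrangian planes
\[
\Pi_\vartheta=\{(x,\xi)=(b\cos\vartheta,-b\sin\vartheta):b\in E\},\qquad\vartheta\in A:=\R/\pi\Z .
\]
In these coordinates $uv=\sigma e^{2i\vartheta}$ with $\sigma=|b|^2/2$, and $\lambda=\sigma\,d\vartheta$. So we regard $(\vartheta,\sigma)$ as a point of $T^*A$.

Let $\Lambda\subset J^1(E^r\times B)$ be closed, $T$-invariant and contained in the zero level. Define $\Lambda^\red\subset J^1(A^r\times B)$ to be its preimage under the substitution
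\begin{equation}\label{eq:sub}
u_j=v_j=\sqrt{\sigma_j}\,e^{i\vartheta_j}\qquad(\sigma_j\ge0),
\end{equation}
where the $\R$ coordinate of $J^1(A^r\times B)$ is substituted for $t'$. We write $\{\sigma>0\}$ for the locus where all $\sigma_j$ are positive. It corresponds to the locus where $T$ acts freely.

Let $\mathfrak q$ be the polarization of $T^*A$ which, on $\{\sigma>0\}$, is homotopic to the real direction in the plane of $z=\sigma e^{2i\vartheta}$. It differs from the fiber polarization by a loop of Maslov index $\pm2$. Microsheaves for $\mathfrak q$ therefore come from twisted sheaves on $A$ \cite{NS}: these are sheaves on $\R$ whose translate by $\pi$ is identified with their shift by $\pm2$. We write $\cT^\tw(A^r\times B)$ for the category with this twist in each factor.

\begin{proposition}\label{prop:kernel}
There is a functor $\Psi:\cT^\tw(A^r\times B)\to\cT(E^r\times B)^T$, with right adjoint $\Phi$, such that:
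\begin{enumerate}
\item $ss(\Phi F)\subset ss(F)^\red$, with equality in $\{\sigma>0\}$.
\item The cone of the unit $Q\to\Phi\Psi Q$ has no microsupport in $\{\sigma>0\}$.
\item $\Phi$ is fully faithful, and $\Psi Q=0$ if and only if $ss(Q)$ misses $\{\sigma>0\}$.
\item For $\Lambda$ as above, the adjunction restricts to $\cT^\tw_{\Lambda^\red}\rightleftarrows\cT_\Lambda^T$. The composite $\cT^\tw_{\Lambda^\red}\to\cT^T_\Lambda\to\cT_\Lambda$ preserves compact objects.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The kernel.} The group $SL_2(\R)$ acts on $J^1E$, fixing $t'$. It is generated by the map in (c) and the shears $\xi\mapsto\xi-cx$. The shears are induced by the diffeomorphisms $t\mapsto t+c|x|^2/2$. Hence for each $a\in\R$ there is an invertible $U(1)$-equivariant kernel $R_a$ which moves microsupports by $(u,v)\mapsto e^{ia}(u,v)$.

Let $\cL\subset J^1(E\times\R_\vartheta)$ be the Legendrian where $(x,\xi)\in\Pi_\vartheta$, $t'=0$, and the momentum dual to $\vartheta$ is $-\sigma$. Put $J_a=(a-\frac\pi2,a+\frac\pi2)$. Over $J_0$, $\cL$ is the microsupport of the equivariant sheaf
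\[
\cK_0=k_{\{t\,\ge\,\frac12|x|^2\tan\vartheta\}} .
\]
Applying $R_a$ and translating by $a$ gives a sheaf $\cK_a$ with microsupport $\cL$ over $J_a$. By (b), over any subinterval of $J_a$, tensoring with $\cK_a$ identifies $\Loc(BU(1))$ with the equivariant objects microsupported in $\cL$. So on overlaps the $\cK_a$ differ by invertible local systems on $BU(1)$, that is, by shifts. After shifting, they glue to a sheaf $\cK$ over $\R$, whose translate by $\pi$ is a shift of itself.

Since $\cK$ has microlocal rank one, this shift is determined by the Maslov class of $\cL$. Along the loop $u=v=0$, the tangent plane to $\cL$ is $\Pi_\vartheta\oplus\R\partial_\vartheta$, in $\C^2\times\overline{T^*A}$. The loop $\Pi_\vartheta=e^{i\vartheta}\Pi_0$ has index $2$ relative to a constant plane. The loop $\R\partial_\vartheta=ie^{2i\vartheta}\R$ has index $2$ relative to $\mathfrak q$. These cancel, as the second factor has the opposite symplectic form. Thus $\cK$ descends to $A$ with the twist dual to that of $\cT^\tw$.

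We define $\Psi$ as the integral transform with kernel $\cK$ in each of the $r$ variables. It preserves colimits, so has a right adjoint $\Phi$.

\emph{Charts.} For $a\in\R^r$, let $j_a$ be the open embedding of $\prod J_{a_j}$ in $A^r$. We identify this box with $\R^r$ by $c_j=\tan(\vartheta_j-a_j)$. Let $\kappa:E^r\to\R^r$ be the proper map with components $y_j=|x_j|^2/2$. The formula for $\cK_0$ gives, up to shift,
\begin{equation}\label{eq:chart}
\Psi\, j_{a!}\simeq R_a\,\kappa^*\,\FT,\qquad\text{and hence}\qquad j_a^*\,\Phi\simeq\FT^{-1}\,\kappa^T_*\,R_a^{-1}.
\end{equation}
Here $\kappa_*^T$ is pushforward followed by the limit which takes $T$-invariants. Over $\R^r_{>0}$ the map $\kappa$ is a principal $T$-bundle, so there $\kappa^*$ and $\kappa_*^T$ are inverse equivalences, compatible with microsupport.

(1) We may take $a=0$. By (a), a point $(y,\eta,t)$ of $ss(\kappa_*^TF)$ comes from a point $(x,\xi,t)$ of $ss(F)$ with $y_j=|x_j|^2/2$ and $\xi_j=\eta_jx_j$. Over $\R^r_{>0}$ the converse holds too. By (c), $\FT^{-1}$ moves $(y,\eta,t)$ to the point with position $c=-\eta$, momentum $y$, and last coordinate $t-c\cdot y=t'$. Since $\xi_j=-c_jx_j$ and $y_j\,dc_j=\sigma_j\,d\vartheta_j$, this is the substitution \eqref{eq:sub}.

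(2) The cone is an exact functor of $Q$. By a \v Cech resolution, $Q$ is a finite colimit of objects extended by zero from small boxes. Any small box and any point of $A^r$ lie in a common chart. So it suffices to treat $Q=j_{a!}Q'$, and to examine the cone over the same chart. By \eqref{eq:chart}, it is $\FT^{-1}$ of the cone of $\FT Q'\to\kappa_*^T\kappa^*\FT Q'$. The latter vanishes over $\R^r_{>0}$, and we conclude by (c).

(3) The free locus is dense in $ss(F)$ for every $F$. Otherwise a nonempty open part of $ss(F)$ would lie in some $\{x_j=\xi_j=0\}$, contradicting involutivity. With (1), this shows that $F=0$ as soon as $ss(\Phi F)$ misses $\{\sigma>0\}$. By (2) and the triangle identity, this applies to the cone of the counit. So $\Phi$ is fully faithful. Applying the same criterion to $F=\Psi Q$, and using (2), gives the second claim.

(4) By (1), $\Phi$ respects the support conditions. If $ss(Q)\subset\Lambda^\red$, then (1) and (2) place the free part of $ss(\Psi Q)$ in $\Lambda$, and this part is dense. Finally, the right adjoint of the composite is given in charts by $\FT^{-1}\kappa_*R_a^{-1}$. It respects the support conditions by the estimate in (1), and it preserves colimits because $\kappa$ is proper.
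\end{proof}

\begin{remark}
The kernel $\cK$ is the orbit of the zero section under the harmonic oscillator, whose sheaf quantization was used by Chiu \cite{Chiu}. The proposition is analogous to the classical identification, in the Weil representation, of radial functions on the plane with the Hardy space of the circle.
\end{remark}

\section{Microsheaves and torus actions}\label{sec:micro}

\subsection{Comparison and doubling}
Let $(W,\lambda)$ be a stably polarized Liouville domain, with skeleton $\core$ and Liouville field $Z$. Write $\Sh(W)=\Gamma(\core,\mu sh_\core)$ for its category of microsheaves \cite{NS}. A \emph{cocore} is a conical Lagrangian disk which meets $\core$ only once, transversely, at a smooth point. We say $W$ \emph{has cocores} if each component of the smooth Lagrangian locus of $\core$ is met by one.

\begin{theorem}[{\cite[Theorem 1.4]{GPS3}}]\label{thm:gps}
Suppose $W$ is real analytic and has cocores, and $\core$ is subanalytic and isotropic. Then $\Sh(W)$ is the ind-completion of $\Fuk(W)$, and each cocore corepresents the microstalk at its center.
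\end{theorem}

The comparison involves passing to the opposite category, which we absorb into the notation $\Fuk$.

Let $\cE\to W$ be a Euclidean vector bundle of positive rank, with a metric connection. The \emph{thickening} $N$ is a small neighborhood of the zero section in $\cE\oplus\cE^*$, with the one-form $\lambda+\langle p,\nabla q\rangle$. For small $\rho$, put $h(q)=(\rho^2-|q|^2)^{3/2}$. The \emph{double} of $\core$ is
\[
\Lambda=\{(w,q,p,t):\ w\in\core,\ |q|\le\rho,\ t=\pm\epsilon h(q),\ p=\mp\epsilon\,dh(q)\}\subset N\times\R .
\]
It is a bundle of Legendrian spheres over $\core$. An exact symplectic open embedding $N\to T^*B$ places it in $J^1B$. Such an embedding also polarizes $W$, by the fiber polarization minus $\cE$.

\begin{theorem}[{\cite[\S7]{NS}; see also \cite[\S7]{GPS3}}]\label{thm:double}
Suppose $\core$ is Whitney stratified and isotropic. For small $\epsilon$, microlocalization along the upper sheet is an equivalence $\cT_\Lambda(B)\to\Sh(W)$.
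\end{theorem}

The references state this for sheaves on $B\times\R$ microsupported on the double, after splitting off the local systems. This is the same category. Indeed, the representative $F*k_{[0,\infty)}$ of an object of $\cT_\Lambda$ vanishes for $t\ll0$. Its microsupport at infinity in $\{\tau=0\}$ is separated from the compact set $\Lambda$. By involutivity this part is invariant under translation in $t$, so it is empty.

The theorem also holds for twisted sheaves when $B=A^r\times\R^n$. Let $p$ be the universal covering of $B$. Microlocalization commutes with $p^*$ and $p_!$, and every object on the cover is naturally a retract of its image under $p^*p_!$. So microlocalization is also an equivalence on the cover. Now take invariants for the deck group, acting by translation combined with the shifts.

\subsection{Actions}
Suppose a torus $T$ of rank $r$ acts on $W$, preserving $\lambda$ and the polarization. For a principal $T$-bundle $P\to S$, the reduction $W_P=(W\times T^*P)\sslash T$ has skeleton $(\core\times P)/T$. The pushforward of $\mu sh$ to $S$ is locally constant, with stalk $\Sh(W)$. As $S$ exhausts $BT$, we obtain a local system of categories on $BT$, which is the action. This follows \cite[\S6]{MSZ}. We apply it to the invariant forms constructed in Proposition \ref{prop:tame}, and our theorems hold for any such choice.

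If the embedding $N\to T^*B$ is equivariant for an action on $B$, then microlocalization makes sense in these families. It therefore gives $\cT_\Lambda(B)^T\simeq\Sh(W)^T$.

We recall some formal properties, for $\cD=\Sh(W)$. There is an equivalence $\cD^T\simeq\cD\otimes_{k[\pi_1T]}k$. The forgetful functor $o:\cD^T\to\cD$ has a left adjoint $\Av$, and both preserve compact objects. The compact objects of $\cD^T$ form $\Fuk(W)_T$, and are generated by $\Av(\Fuk(W))$. The objects $F$ with $oF$ compact form $\Fuk(W)^T$. A basis of $H^2(BT;\Z)$ gives natural maps $c_j:F\to F[2]$. By the Gysin sequence, their iterated cone is, up to shift,
\begin{equation}\label{eq:gysin}
F/(c_1,\dots,c_r)\simeq\Av oF .
\end{equation}

\begin{lemma}\label{lem:free}
Let $K\subset T$ be a subtorus acting freely, and let $G=T/K$. Suppose Theorem \ref{thm:gps} applies to $W$ and to $W\sslash K$. Then $\Fuk(W\sslash K)_G\simeq\Fuk(W)_T$ and $\Fuk(W\sslash K)^G\simeq\Fuk(W)^T$, compatibly with the inclusions.
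\end{lemma}

\begin{proof}
Let $P$ be a principal $K$-bundle. Near its skeleton, $W_P$ is a bundle over $W\sslash K$ with fiber $T^*P$, polarized along the fibers in the standard way. Its skeleton is the corresponding $P$-bundle over $\core/K$. Locally on $\core/K$, microsheaves on it are thus local systems on $P$ with values in microsheaves on $\core/K$. In the limit where $P$ exhausts the contractible space $EK$, pullback gives an equivalence $\Sh(W\sslash K)\simeq\Sh(W)^K$. Splitting $T=K\times G$ and working in families over $BG$, we get $\Sh(W\sslash K)^G\simeq\Sh(W)^T$.

It remains to show that $F\in\Sh(W)^K$ is compact whenever $oF$ is. The classes of $H^2(BK)$ act by zero locally on $\core/K$. Since this space is compact, they act nilpotently. So $F$ lies in the thick subcategory generated by the object \eqref{eq:gysin} for $K$, which is compact.
\end{proof}

\section{Lagrangian skeleta of the fibration and its reduction}\label{sec:skeleta}

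Fix a closed embedding $Y\subset\C^n$. Then $X\subset V:=(\C^2)^r\times\C^n$. Let $\phi$ be the squared norm on $V$, and $\lambda_V=-\frac14d\phi\circ J$. For large $R$, the set $X_R=X\cap\{\phi\le R\}$ is a Liouville domain with completion $X$.

By the \emph{Stein structure} of an affine variety we mean the one given by any exhausting strictly plurisubharmonic function with semialgebraic differential. The choice is immaterial, by the following observation.
\begin{itemize}
\item[($*$)] If a function with semialgebraic differential tends to $+\infty$ along a semialgebraic curve, then its derivative along the curve is eventually positive.
\end{itemize}
Indeed, ($*$) and curve selection confine the critical points of all convex combinations of two such potentials to a compact set.

\subsection{Reduction with corners}
The stabilizers in $X$ and $V$ are coordinate subtori $T_I$. Call a Hamiltonian $T$-manifold \emph{nodal} if its zero level is covered by invariant open subsets of the models
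\begin{equation}\label{eq:model}
(\C^2)^I\times T^*T_{I^c}\times\C^m .
\end{equation}
By the equivariant Darboux theorem, $X$ and $V$ are nodal. To the model we attach the region $\{\sigma_j\ge0\}\subset T^*A^I\times\C^m$, which maps to $\mu^{-1}(0)/T$ by \eqref{eq:sub}.

\begin{lemma}\label{lem:corners}
For nodal $W$ these regions glue to a symplectic manifold with corners $W^\red$, with interior $W\regred T$. Invariant functions descend to it, and so do invariant primitives $\lambda$ whose contraction with the action is $\mu$. The construction is functorial for equivariant symplectic open embeddings preserving $\mu$. It preserves real analyticity.
\end{lemma}

\begin{proof}
After the substitution \eqref{eq:sub}, an invariant function is even in each $\sqrt{\sigma_j}$. So it is smooth in $\sigma_j$, and analytic if it was so originally. Under a change of chart, the new product $u_j'v_j'$ is invariant and vanishes where $\sigma_j=0$. It therefore equals $\sigma_jh_j$. The derivative of the change of chart is invertible on the factor $\C^2$ and preserves $\{|u_j|=|v_j|\}$, so $h_j$ does not vanish. Thus $\sigma_j'=\sigma_j|h_j|$ and $2\vartheta_j'=\arg h_j$ are smooth, respectively analytic. Finally, $\lambda$ differs locally from the standard primitive by the differential of an invariant function.
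\end{proof}

For example, $V^\red=\{\sigma_j\ge0\}\subset T^*A^r\times\C^n$, and
\[
X^\red=\{(\vartheta,\sigma,w)\in V^\red:\ w\in Y,\ f_j(w)=\sigma_je^{2i\vartheta_j}\}.
\]
We call the loci $\{\sigma_j=0\}$ the \emph{faces}; they lie over $D$. Put $\gamma=\sum d\vartheta_j$.

Let $W$ be an invariant Liouville domain, joined to $X_R$ by an invariant homotopy $(W_s,\lambda_s)$. Moser's argument \cite[Proposition 11.8]{CE} is equivariant. So we may regard the $W_s$ as subdomains of $X$, with $\lambda_s=\lambda_V+dg_s$ for invariant functions $g_s$.

\begin{proposition}\label{prop:stein}
For small $\epsilon>0$, $(W^\red,\lambda-\epsilon\gamma)$ is a Liouville domain with corners. It is homotopic to the Stein structure on $Y\setminus D$.
\end{proposition}

\begin{proof}
Along the $j$th face, $\partial_{\vartheta_j}$ is tangent to $X^\red$. It contracts the symplectic form to $-d\sigma_j$, and is annihilated by $\lambda_s$. So the Liouville field $Z_\epsilon$ of $\lambda_s-\epsilon\gamma$ satisfies
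\begin{equation}\label{eq:face}
Z_\epsilon\sigma_j=-\epsilon\qquad\text{on }\{\sigma_j=0\}.
\end{equation}
It points outward along the faces. For small $\epsilon$ it also points outward along the rest of the boundary, uniformly in $s$. This reduces us to $W=X_R$.

On $Y\setminus D$ the function $\phi$ becomes $|w|^2+2\sum|f_j|$, and $\lambda-\epsilon\gamma$ is the form of the potential
\[
\phi_\epsilon=\phi-2\epsilon\sum\log|f_j|=(1-\epsilon)\phi+\epsilon\phi_1 .
\]
This potential is strictly plurisubharmonic, and exhausting for $\epsilon>0$. Wherever $\phi\to\infty$, also $\phi_1\to\infty$. By ($*$) and curve selection, for large $R$ all critical points of all $\phi_\epsilon$ with $0\le\epsilon\le1$ lie in $\{\phi<R\}$. By \eqref{eq:face}, for small $\delta$ the set $\{\phi\le R,\ \sigma_j\ge\delta\}$ is a Liouville domain containing all critical points of $\phi_\epsilon$. Letting $\delta$ decrease to zero finishes the proof.
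\end{proof}

\subsection{Handles}
We say that an orbit with stabilizer $T_I$ has \emph{type} $I$.

\begin{definition}
A nodal invariant Liouville domain is \emph{tame} if:
\begin{enumerate}
\item The manifold, the action and $\lambda$ are real analytic, and $Z$ is gradient-like for an invariant function with finitely many critical orbits.
\item Each critical orbit has an analytic chart \eqref{eq:model} in which $Z$ is a sum of standard fields. It is radial on each $\C^2$, and fiberwise radial on $T^*T_{I^c}$. On each factor $\C$ it is either radial or $2x\partial_x-y\partial_y$. We call the orbit \emph{maximal} if all $m$ factors are of the second kind.
\item No trajectory runs from a maximal orbit to another critical orbit of the same type.
\end{enumerate}
\end{definition}

By (2), the stable manifold of an orbit of type $I$ consists of orbits of type $I$.

\begin{proposition}\label{prop:tame}
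$X_R$ is invariantly homotopic to a tame domain.
\end{proposition}

\begin{proof}
We first achieve (2) in smooth charts, by modifying $\phi$ through invariant strictly plurisubharmonic functions. Let $X_I$ be the locus of type $I$. The gradient is tangent to $X_I$, so the critical points on $X_I$ are those of the restriction. We argue by descending induction on $|I|$. The critical orbits of larger type are already standard, hence isolated. So the critical set in $X_I$ is compact, and a small perturbation makes $\phi$ Morse on $X_I/T$.

Near a critical orbit, choose equivariant holomorphic coordinates $(u_j,v_j)_{j\in I}$, $\zeta\in(\C^*)^{I^c}$ and $w\in\C^m$. By a cutoff, replace $\phi$ by its quadratic Taylor polynomial $q_0$ in $(u,v,\log|\zeta|,w)$; we ignore the constant term. By invariance, the terms in $(u,v)$ decouple from the others. The block in $\log|\zeta|$ is positive definite by plurisubharmonicity. Multiplying the $\zeta_j$ by exponentials of linear functions of $w$ decouples it from $w$. A linear change brings the last block to $\sum(|w_l|^2+a_l\operatorname{Re}w_l^2)$ with $0\le a_l\ne1$. Hence there is a path $q_s$ of invariant strictly plurisubharmonic quadratic forms, nondegenerate on $\{u=v=0\}$, ending at
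\[
q_1=\sum_{j\in I}(|u_j|^2+|v_j|^2)+\sum_{j\notin I}(\log|\zeta_j|)^2+\sum_l(|w_l|^2+a_l\operatorname{Re}w_l^2),\qquad a_l\in\{0,3\}.
\]
The Liouville field of $q_1$ has the form required in (2).

Let $\varrho$ be the distance to the orbit. Replace $q_0$ by $q_{s(\varrho)}$, where $s=1$ near $0$, $s=0$ outside a small neighborhood, and $|\varrho s'|+|\varrho^2s''|\le\eta$. This is possible for any $\eta>0$, by letting $s$ vary slowly with $\log\varrho$. The first and second derivatives differ from those with $s$ frozen by $O(\eta\varrho)$ and $O(\eta)$. For small $\eta$ the new function is therefore strictly plurisubharmonic, and has no new critical points on $X_I$. Any new critical orbits have smaller type, so the induction continues.

The domain is now built from standard analytic handles, glued by equivariant contact embeddings. We adjust these one at a time. The reduction of $X_I$ has dimension $2m$. In a level set of it, the unstable manifold of a maximal orbit of type $I$ is a Legendrian sphere. A generic perturbation of a later isotropic attaching sphere avoids these finitely many spheres, and it extends to an invariant contact isotopy. This gives (3), which is an open condition. Next approximate the attaching map by an equivariant analytic map \cite{MS}. Correct it to a contact embedding by Gray's argument, whose vector field is invariant and analytic. This gives (1). All these changes are realized by invariant homotopies.
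\end{proof}

\subsection{The two skeleta}
Fix a tame $W$ homotopic to $X_R$, with skeleton $\core$. Let $\core^\red\subset W^\red$ be the preimage of $\core/T$.

\begin{proposition}\label{prop:skeleton}
Theorem \ref{thm:gps} applies to $W$ and to $W\sslash K$. It also applies to a Liouville domain $W'\supset W^\red$ which has skeleton $\core^\red$, and is homotopic to the Stein structure on $Y\setminus D$. The cocores of $W'$ centered away from the faces do not meet the faces.
\end{proposition}

\begin{proof}
The skeleton $\core$ is the union of the stable manifolds, which are isotropic. In each handle the flow is linear with rational weights, so its graph is semialgebraic in the exponential of time. Flowing a subanalytic set backward through a handle thus gives a subanalytic set. By induction $\core$ is subanalytic, as in \cite[\S7]{GPS3}. Hence so are $\core/K$ and $\core^\red$.

\emph{The domain $W'$.} Continue $W^\red$ and $\lambda$ analytically across the faces, and extend $\gamma$ and the defining functions $\sigma_j$ smoothly. By \eqref{eq:face} with $\epsilon=0$, the field $Z$ is tangent to the faces, so $Z\sigma_j=a_j\sigma_j$. Over a critical orbit of type $I$, the zeros of $Z$ form a torus $A^I$. It has a neighborhood in $T^*A^I\times\C^m$, where $Z$ is $\sum\sigma_j\partial_{\sigma_j}$ on the first factor. So $a_j=1$ at the zeros on the $j$th face.

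Let $\varphi^s$ be the flow. A backward trajectory in $W^\red$ spends uniformly bounded time outside any given neighborhood of the zeros. Hence $\int_0^\ell a_j\circ\varphi^{-s}\,ds>0$ on the $j$th face for large $\ell$. The new defining function $\sigma_j'=\int_0^\ell\sigma_j\circ\varphi^{-s}\,ds$ satisfies
\[
Z\sigma_j'=\sigma_j-\sigma_j\circ\varphi^{-\ell},
\]
which is a positive multiple of $\sigma_j'$ near that face. So for small $\delta$, the enlargement $W'=\{\sigma_j'\ge-\delta\}$ of $W^\red$ is a Liouville domain, with corners which we round. Points with some $\sigma_j'<0$ flow out of it, so its skeleton is $\core^\red$. Deform $\lambda$ to $\lambda-\epsilon\gamma$, and then decrease $\delta$ to zero. By \eqref{eq:face} this is a Liouville homotopy, ending at the domain of Proposition \ref{prop:stein}.

\emph{Cocores.} In each of the three domains, the Lagrangian stable manifolds belong to tori of zeros coming from maximal orbits; for $W$ and $W\sslash K$ these orbits are free. Each point $y$ of such a torus has a stable and an unstable leaf. Suppose the unstable leaf meets the skeleton only at $y$. Then it is a cocore. Moreover the stable leaf lies in the smooth locus. For if other parts of the skeleton accumulated on it, following them under the linear flow would give a further point of the skeleton on the unstable leaf. It is therefore enough to check the supposition for a dense set of $y$.

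For free orbits it holds for all $y$, by (3). Now take a maximal orbit of type $I\neq\emptyset$, and work in $W'$. The unstable manifold is locally $T^*A^I\times\R^m$, on which $\lambda=\sum\sigma_j\,d\vartheta_j$. By (3), the skeleton meets its subset $\{\sigma=0\}$ only in the torus. The rest of the intersection is a subanalytic set on which $\lambda$ vanishes and $\sigma\ne0$. Its projection to $A^I$ is nowhere submersive, so has image of measure zero. This proves the claim.

Finally, the faces are invariant under the flow, which gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:proof}

The Stein structure of $\cX$ is the reduction by $K$ of that of $X$. By Lemma \ref{lem:free} and Proposition \ref{prop:skeleton}, we may assume that $K$ is trivial. Keep $W\subset X$ and $W'$ as above, and write $U=Y\setminus D$.

\subsection*{Passing to sheaves}
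After enlarging $n$, the polarization of $Y$ is represented by a Lagrangian subbundle $\nu$ of its normal bundle in $\C^n$. The functions $u_jv_j-f_j$ trivialize the normal bundle of $X$ in $\C^{2r}\times Y$. So the normal bundle of $X$ in $V$ is $\cE\otimes\C$, where $\cE=\nu\oplus\R^r$. We pull back both $\cE$ and its connection from $Y$. The equivariant symplectic neighborhood theorem gives an exact equivariant embedding of the thickening
\[
N\hookrightarrow V=T^*(E^r\times\R^n).
\]
Let $\Lambda$ be the double of $\core$. Theorem \ref{thm:double} gives $\Sh(W)^T\simeq\cT_\Lambda(E^r\times\R^n)^T$.

By Lemma \ref{lem:corners} we get an exact embedding $N^\red\to V^\red$, and $N^\red$ is the thickening of $W^\red$. Extend this embedding smoothly across the faces, and correct it by Moser's argument. The correction does not move $N^\red$, where the forms already agree. For small $\delta$, we obtain an exact embedding of the thickening of $W'$ in $T^*(A^r\times\R^n)$. The double of $\core^\red$ is exactly $\Lambda^\red$.

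On $\{\sigma>0\}$, the reduction of $X$ is the graph $\{z_j=f_j\}\subset(\C^*)^r\times Y$, whose normal bundle is trivialized by the $z_j-f_j$. So $\mathfrak q$ and $\cE$ induce on $W'$ the polarization restricted from $Y$. The twisted form of Theorem \ref{thm:double} gives $\Sh(W')\simeq\cT^\tw_{\Lambda^\red}(A^r\times\R^n)$. Proposition \ref{prop:kernel} now provides an adjunction
\[
\Psi:\Sh(W')\rightleftarrows\Sh(W)^T:\Phi
\]
with $\Phi$ fully faithful. By part (4) of that proposition and Theorem \ref{thm:gps}, $\Psi$ carries $\Fuk(U)$ into $\Fuk(X)^T$.

\subsection*{Part (1)}
The kernel of $\Psi$ consists of the objects microsupported in the faces. By involutivity, these are the objects whose microstalks vanish at all smooth Lagrangian points of $\core^\red$ away from the faces. By Theorem \ref{thm:gps}, they form the right orthogonal to the cocores which avoid the faces. Since $\Psi$ is a localization, it restricts to an equivalence from the cocomplete subcategory generated by these cocores onto $\Sh(W)^T$. Passing to compact objects proves (1).

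\subsection*{Part (2)}
Say that a complex is \emph{bounded below} if its cohomology is. For $F,F'\in\Fuk(X)^T$ we have $\Hom(F,F')=\Hom(oF,oF')^{hT}$, and homotopy fixed points preserve this property. This proves the assertion of necessity. From now on, assume that all morphism complexes of $\Fuk(U)$ are bounded below.

\emph{Morphisms in $\Fuk(X)^T$ are bounded below.} By the triangle identity, $oF'$ is a retract of $o\Av oF'$. So $\Hom(oF,oF')$ is a retract of $\Hom(\Av oF,\Av oF')$. The latter is a morphism complex of $\Fuk(X)_T$, and hence of $\Fuk(U)$ by (1). Now take homotopy fixed points.

\emph{$\Psi$ is fully faithful on $\Fuk(U)$.} Let $Q\in\Fuk(U)$, and let $M$ be the cone of $Q\to\Phi\Psi Q$. For any cocore $C$, both $\Hom(C,Q)$ and $\Hom(C,\Phi\Psi Q)=\Hom(\Psi C,\Psi Q)$ are bounded below. So each microstalk of $M$ is bounded below. We must show that $M=0$.

If not, choose $p\in ss(M)$ for which $I=\{j:\sigma_j(p)=0\}$ has the least cardinality. By Proposition \ref{prop:kernel}(2), $I$ is nonempty. Near the torus $A^I\cdot p$, the other $\sigma_j$ are positive. So by minimality, $ss(M)$ lies there in $\{\sigma_j=0,\ j\in I\}$. By involutivity it is then invariant under $A^I$, of the form $A^I\times\Lambda'$ for a subanalytic Legendrian $\Lambda'$. Over a generic point of $\Lambda'$, the microstalks of $M$ form a nonzero twisted local system on $A^I$. The circles in $A^I$ have Maslov index zero for the fiber polarization, while the twist is a shift by $\pm2$. So the microstalk is isomorphic to its own shift by $2$. Being bounded below, it vanishes, which is a contradiction.

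\emph{$\Psi$ is essentially surjective.} Let $S$ be the image under $\Psi$ of a generator of $\Fuk(U)$, and put $\mathcal A=\End(S)$. The algebra $\mathcal A$ is homologically smooth, since the Fukaya category of a Weinstein manifold is smooth \cite{GPS2}. Fix $F\in\Fuk(X)^T$, and consider the exact functor
\[
H(F')=\operatorname{Cone}\big(\Hom(S,F')\otimes_{\mathcal A}\Hom(F,S)\to\Hom(F,F')\big)
\]
on $\Fuk(X)^T$. By smoothness, the tensor product over $\mathcal A$ is obtained from the tensor product over $k$ by finitely many cones, shifts and retracts. So each $H(F')$ is bounded below.

The functor $H$ vanishes on the thick subcategory generated by $S$. By (1) this subcategory contains $\Fuk(X)_T$, and so by \eqref{eq:gysin} it contains $F/(c_1,\dots,c_r)$. If $H(F/(c_1,\dots,c_j))=0$, then $H(F/(c_1,\dots,c_{j-1}))$ is $2$-periodic and bounded below, hence zero. By descending induction, $H(F)=0$. Thus the identity of $F$ comes from $\Hom(S,F)\otimes_{\mathcal A}\Hom(F,S)$. Writing $\Hom(S,F)$ as a filtered colimit of perfect modules, we see that the identity factors through an object of the thick subcategory generated by $S$. As $\Fuk(U)$ is idempotent complete, $F$ lies in the image of $\Psi$. \qed

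\section{Gradings and the proof of Theorem \ref{thm:main}}\label{sec:gradings}

\begin{proposition}\label{prop:bounded}
If $Y$ is log Calabi--Yau, then every morphism complex of $\Fuk(Y\setminus D)$ is bounded below.
\end{proposition}

\begin{proof}
Let $\Omega$ be the volume form, and $d=\dim_\C Y$. Choose a projective normal crossings compactification of $Y\setminus D$, dominating the given one of $Y$, whose boundary $\bigcup B_j$ supports an effective ample divisor. Logarithmic forms pull back to logarithmic forms, so
\[
e_j:=1+\operatorname{ord}_{B_j}\Omega\ge0 .
\]

We use McLean's normal form \cite[\S5]{McL}; see also \cite[\S2]{GP}. After a deformation, each $B_j$ has a neighborhood with a Hamiltonian circle action rotating the normal disks. These actions commute and preserve the Liouville form. Write $\rho_j\ge0$ for their moment maps, vanishing on $B_j$. The boundary of the Liouville domain is a level set of $\sum\chi(\rho_j)$, for a nonincreasing cutoff function $\chi$.

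Orient the generators $\xi_j$ so that $\lambda(\xi_j)>0$ on this boundary, and extend them over the cylindrical end. Take a nondecreasing function of the radial coordinate, zero on the domain and linear at infinity. Its Hamiltonian flow has the form
\[
\varphi_s(x)=\exp\Big(s\sum_jb_j(x)\,\xi_j\Big)\cdot x,
\]
where the functions $b_j\ge0$ are invariant under the local torus actions. So $d\varphi_s$ is the composite of the shear $1+s\sum\xi_j\otimes db_j$ with the derivative of a torus element.

We follow the phase of a Lagrangian plane through these two maps. Under the shear, the volume of a Lagrangian frame is a nonvanishing polynomial in $s$ of degree at most $d$. Its argument therefore varies by at most $d\pi$. One full turn around $B_j$ changes the cohomological degree by $2e_j$, as in the degree formula for orbits in \cite{GP}. Up to full turns, the torus element ranges over a compact group. So it changes the degree by $2\sum w_je_j$ plus a bounded amount, where $w_j\ge0$ is the number of turns around $B_j$. The bound is uniform in $x$ and $s$, by compactness of the contact boundary.

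Now let $L_0,L_1$ be graded cylindrical Lagrangians. At a transverse intersection, the degree differs from the normalized difference of phases by at most $d$. Hence, after a small perturbation, all generators of $CF^*(\varphi_sL_0,L_1)$ have degree at least some constant independent of $s$. The wrapped Floer cohomology is the direct limit of the cohomologies of these complexes \cite{GPS1}, so it is bounded below. The property passes to cones and retracts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first equivalence follows from Theorem \ref{thm:general}(2) and Proposition \ref{prop:bounded}.

Suppose $\Fuk(\cX)\simeq\Coh(\cY)$, with $\cY$ smooth. Then $HH^0(\cY)=\mathcal O(\cY)$ and $HH^{<0}(\cY)=0$, so the automorphisms of the identity functor form the discrete group $\mathcal O(\cY)^\times$. Since $BG=K(L,2)$, an action of $G$ is thus the same as a homomorphism $L\to\mathcal O(\cY)^\times$, that is, a map $\pi:\cY\to\Spec k[L]$. Consequently
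\[
\QCoh(\cY)^G\simeq\QCoh(\cY)\otimes_{k[L]}k\simeq\QCoh(\pi^{-1}(1)),
\]
and the forgetful functor is pushforward along the closed embedding of the derived fiber. An object has perfect pushforward if and only if it is coherent. Hence $\Fuk(\cX)^G\simeq\Coh(\pi^{-1}(1))$.
\end{proof}

\end{document}
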